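\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=26mm]{geometry}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Aq}{\mathscr{A}_q}
\newcommand{\Hinf}{\mathscr{H}^\infty}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,{\rm d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\bf\large The Stokes Operator on Exterior Domains with General Weights:\\
The Muckenhoupt Condition Characterizes the $\Hinf$-calculus}
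\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $A$ be the Stokes operator and $\PP$ the Helmholtz projection on an exterior domain $\Omega\subset\IR^n$, $n\geq2$, of class $C^1$, and let $1<q<\infty$. We prove that the $\Hinf$-calculus $h\mapsto h(A)\PP$ is bounded on $L^q_w(\Omega)$ if and only if $w$ is a Muckenhoupt weight of class $\Aq$. The angle of the calculus is zero. Sufficiency was known for the weights $\langle x\rangle^{\ell q}$ when $n\geq3$ and $\partial\Omega\in C^3$. On exterior Lipschitz domains in dimensions two and three we show that, for each $w\in\Aq$, this calculus is bounded exactly when $\PP$ is. Resolvent estimates which are uniform at $\lambda=0$, bounded imaginary powers and maximal regularity on the half line follow.
\end{abstract}

\section{Introduction}\label{S1}

The Stokes operator $A=-\PP\Delta$ describes the linear part of viscous incompressible flow past an obstacle. A bounded $\Hinf$-calculus for $A$ yields at once the analyticity of the Stokes semigroup, bounded imaginary powers, complex interpolation of the domains of fractional powers, and maximal regularity. In an exterior domain one wants these properties in weighted spaces, since weights measure spatial decay. The natural weights are not always radial. They may describe a wake, or be singular at the boundary.

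We first review what is known. Without weights, bounded imaginary powers are due to Giga \cite{Giga} for bounded domains and to Giga and Sohr \cite{GigaSohr} for exterior domains. Noll and Saal \cite{NS} obtained the $\Hinf$-calculus on exterior $C^3$ domains for $n\geq3$, and Abels \cite{Abels} on planar exterior $C^2$ domains. For rough boundaries, Kunstmann and Weis \cite{KW17} proved the calculus on bounded Lipschitz domains, and Tolksdorf and Watanabe \cite{TW} proved maximal regularity on exterior Lipschitz domains, both for $q$ in an interval around $2$. On $C^1$ domains, Geng and Shen \cite{GS1} proved resolvent estimates for all $q$, and Liang \cite{Liang} recently proved maximal regularity in the bounded case.

The weighted theory in exterior domains began with Farwig and Sohr \cite{FS}. Their resolvent estimates for general weights require $|\lambda|\geq\delta>0$; uniformity as $\lambda\to0$ is obtained for $n\geq3$ and special weights, such as powers of $\langle x\rangle=(1+|x|^2)^{1/2}$. Fr\"ohlich treated general Muckenhoupt weights for the Helmholtz decomposition \cite{Fr1} and for maximal regularity in the half space and in bounded domains \cite{Fr2}. The result closest to ours is due to Farwig and Tsuda \cite[Theorem 1.1]{FT}. It gives a bounded $\Hinf$-calculus of angle zero on exterior domains when
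\[
n\geq3,\qquad \partial\Omega\in C^3,\qquad w=\langle x\rangle^{\ell q},\quad -\tfrac nq<\ell<\tfrac n{q'}.
\]

We relax all three assumptions and determine the admissible weights exactly. Let $\PP$ be the orthogonal projection onto $L^2_\sigma(\Omega)$ and $A$ the self-adjoint Stokes operator in that space. Put $\Sigma_\phi=\{z\neq0:|\arg z|<\phi\}$. For a bounded holomorphic function $h$ on $\Sigma_\phi$, with supremum norm $|h|_{\infty,\phi}$, the operator $h(A)$ is defined by the spectral theorem. We write $\|f\|_{L^q_w}^q=\int|f|^qw\dd x$, and call an operator on $L^2$ \emph{bounded on $L^q_w$} if it satisfies the corresponding estimate for all $f\in L^2\cap L^q_w$.

\begin{thm}\label{T1}
Let $\Omega\subset\IR^n$, $n\geq2$, be an exterior domain of class $C^1$, let $1<q<\infty$, and let $w:\Omega\to(0,\infty)$ be measurable. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $w$ is the restriction to $\Omega$ of a Muckenhoupt weight of class $\Aq(\IR^n)$.
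\item[\rm(ii)] For each $\phi\in(0,\pi)$ there is a constant $C$ such that
\begin{equation}\label{main}
\|h(A)\PP f\|_{L^q_w(\Omega)}\leq C\,|h|_{\infty,\phi}\,\|f\|_{L^q_w(\Omega)}
\end{equation}
for all bounded holomorphic $h$ on $\Sigma_\phi$ and all $f\in L^2(\Omega)\cap L^q_w(\Omega)$.
\item[\rm(iii)] The operators $e^{-tA}\PP$, $t>0$, are uniformly bounded on $L^q_w(\Omega)$.
\item[\rm(iv)] $\PP$ is bounded on $L^q_w(\Omega)$.
\end{enumerate}
\end{thm}

On a Lipschitz domain $\PP$ may be unbounded even for $w=1$, see \cite{FMM}. Our second result says that in the physical dimensions there is no other obstruction. It uses a regularity property (S) of the stationary Stokes system, stated in Subsect.~\ref{S2.3}. Property (S) holds for all Lipschitz domains if $n\in\{2,3\}$, and for all $C^1$ domains in every dimension.

\begin{thm}\label{T2}
Let $\Omega\subset\IR^n$ be an exterior Lipschitz domain. If $n\geq4$, assume {\rm(S)}. Let $1<q<\infty$ and $w\in\Aq(\IR^n)$. Then conditions {\rm(ii)}, {\rm(iii)} and {\rm(iv)} of Theorem \ref{T1} are equivalent.
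\end{thm}

For weights which act only away from the obstacle, the criterion reduces to the unweighted one.

\begin{cor}\label{C1}
In the setting of Theorem \ref{T2}, suppose that $w\simeq1$ on an open ball containing $\IR^n\setminus\Omega$ and that $\PP$ is bounded on $L^q(\Omega)$. Then \eqref{main} holds. In particular, if $n=3$ and $\partial\Omega$ is Lipschitz and connected, \eqref{main} holds for $\frac32\leq q\leq3$ and $w=\langle x\rangle^{\ell q}$, $-\frac3q<\ell<\frac3{q'}$.
\end{cor}

Let $L^q_{\sigma,w}(\Omega)$ be the closure of $C^\infty_{0,\sigma}(\Omega)$ in $L^q_w(\Omega)$. In terms of the Stokes operator on this space our results read as follows.

\begin{cor}\label{C2}
Let $w\in\Aq(\IR^n)$. Let $\Omega$ be an exterior $C^1$ domain, or a domain as in Theorem \ref{T2} for which $\PP$ is bounded on $L^q_w(\Omega)$. The resolvents of $A$ extend to the resolvents of a sectorial operator $A_{q,w}$ on $L^q_{\sigma,w}(\Omega)$ with the following properties.
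\begin{enumerate}
\item[\rm(a)] $\|\lambda(\lambda+A_{q,w})^{-1}\|\leq C_\phi$ for all $\lambda\in\Sigma_\phi$, $0<\phi<\pi$.
\item[\rm(b)] $A_{q,w}$ has a bounded $\Hinf$-calculus and bounded imaginary powers, both of angle $0$. Moreover, $\D(A_{q,w}^\theta)=[L^q_{\sigma,w}(\Omega),\D(A_{q,w})]_\theta$ for $0<\theta<1$.
\item[\rm(c)] $A_{q,w}$ has maximal $L^p$-regularity on $(0,\infty)$ for $1<p<\infty$.
\end{enumerate}
\end{cor}

We do not know whether (S) can be dropped from Theorem \ref{T2} when $n\geq4$. Also, the necessity in Theorem \ref{T1} concerns $h(A)\PP$. We make no claim about solenoidal spaces for weights that make $\PP$ unbounded; for power weights outside the Muckenhoupt class see Heidrich \cite{Heid}.

The proof does not split the problem into a bounded domain and the whole space, and it treats small and large $\lambda$ alike. This is why $n=2$ causes no difficulty. Put $\eps=|\lambda|^{-1/2}$. On balls of radius much larger than $\eps$, a local energy inequality controls the solution of the resolvent problem by the data and by a mollification of the solution. The mollification is estimated by duality: the Helmholtz projection of a slowly varying field is close to an admissible test field. The same approximation of solenoidal fields then reduces the square function of $A$ to weighted Littlewood--Paley theory on $\IR^n$.

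Several ideas are borrowed. Absorbing the pressure on balls whose radius is a large multiple of $\eps$ is a device from the $L^\infty$ theory of Abe, Giga and Hieber \cite{AGH} and of Geng and Shen \cite{GS2}. Deriving a calculus by comparison with the Laplacian goes back to \cite{KKW,KW17}. That the Helmholtz decomposition implies maximal regularity was shown for uniform $C^3$ domains, without weights, in \cite{GHHS}. The necessity of the boundedness of $\PP$ for unweighted resolvent estimates is noted in \cite[Appendix B]{Shen26}.

Sect.~\ref{S2} collects facts on weights, constructs the solenoidal approximation and proves a stationary estimate. Subsects.~\ref{S3.1} and \ref{S3.2} prove Theorem \ref{T2}. Subsects.~\ref{S3.3} and \ref{S3.4} complete the proof of Theorem \ref{T1}, and Subsect.~\ref{S3.5} contains the proofs of the corollaries.

\section{Preliminaries}\label{S2}

\subsection{Function spaces, weights, and local averages}\label{S2.1}

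Throughout, $\Omega$ is a connected Lipschitz domain whose complement $\Omega^c$ is nonempty, compact and contained in $B_R=B(0,R)$. We put $d(x)=\operatorname{dist}(x,\partial\Omega)$. Functions on $\Omega$ are extended by zero, and $\PP f$ means $\PP(f|_\Omega)$. The scalar product of $L^2(\IR^n)$ is $\langle\cdot,\cdot\rangle$. The letter $K$ denotes large constants depending only on $\Omega$ and on fixed exponents.

A field $F\in L^2(\Omega)$ belongs to $L^2_\sigma(\Omega)$ if and only if $\langle F,\nabla\xi\rangle=0$ for all $\xi\in C_0^\infty(\IR^n)$. The complementary projection $\QQ=\one_\Omega-\PP$ maps onto the gradients in $L^2(\Omega)$. The closure of $C^\infty_{0,\sigma}(\Omega)$ in $H^1$ is $V=\{u\in H^1_0(\Omega):\dv u=0\}$. For these facts see \cite[Chapter III]{Galdi}.

\medskip\noindent{\bf Weights.}
Put $w'=w^{-1/(q-1)}$ and $w(E)=\int_Ew\dd x$. Then $w\in\Aq=\Aq(\IR^n)$ means that
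\begin{equation}\label{Aq}
w(B)^{1/q}\,w'(B)^{1/q'}\leq C|B|
\end{equation}
for all balls $B$. Given $w\in\Aq$ let $X=L^q_w(\IR^n)$ and $X'=L^{q'}_{w'}(\IR^n)$, and let $\XX=X(\ell^2)$ and $\XX'=X'(\ell^2)$. All sequences will be finite, and no constant depends on their length. Operations on sequences act componentwise. Let $M$ be the Hardy--Littlewood maximal operator and $M_pf=(M|f|^p)^{1/p}$. We use two standard facts, see \cite{AJ} and \cite[Chapters IV, V]{GR}.
\begin{enumerate}
\item[(W1)] $M$, and $M_p$ for some $p\in(1,2)$, are bounded on $\XX$ and $\XX'$.
\item[(W2)] If $\alpha\in C_0^\infty(\IR^n)$ has mean zero and $\alpha_\delta=\delta^{-n}\alpha(\cdot/\delta)$, then $\|(\alpha_{\tau2^k}*f)_k\|_\XX\leq C\|f\|_X$ uniformly in $\tau>0$. The same holds for $X'$.
\end{enumerate}
To absorb terms whose weighted norm is not yet known to be finite, we use the norms
\begin{equation}\label{Knorm}
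\|f\|_{(\nu)}=\inf\big\{\|f'\|_\XX+\nu\|f''\|_{L^2(\ell^2)}:f=f'+f''\big\},\qquad\nu>0.
\end{equation}
They are monotone in $|f|$ and finite on $L^2(\ell^2)$. By Fatou's lemma they increase to $\|f\|_\XX$ as $\nu\to\infty$. The dual norm is $\max\{\|g\|_{\XX'},\nu^{-1}\|g\|_{L^2(\ell^2)}\}$. A sublinear operator bounded on $\XX$ and $L^2(\ell^2)$ is bounded for \eqref{Knorm}, uniformly in $\nu$.

\medskip\noindent{\bf Local averages.}
For $1\leq p<\infty$ and $r>0$ let
\[
a^p_rf(x)=\Big(\frac1{|B_r|}\int_{B(x,r)}|f|^p\dd y\Big)^{1/p},\qquad a_r=a_r^2.
\]
For a sequence $\eps=(\eps_k)$ of positive numbers let
\[
[f]_{\eps,p}=\big\|(a^p_{\eps_k}f_k)_k\big\|_\XX,\qquad[f]_\eps=[f]_{\eps,2}.
\]
A prime, as in $[f]'_\eps$, indicates that $\XX'$ replaces $\XX$. By Fubini's theorem and H\"older's inequality,
\begin{equation}\label{pair}
|\langle f,g\rangle|\leq\int_{\IR^n}a^p_rf\;a^{p'}_rg\dd x,\qquad1<p<\infty.
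\end{equation}

\begin{lem}\label{Laver}
{\rm(i)} For $\sigma>0$ we have $a^p_{\sigma r}f\leq C\max(\sigma,\sigma^{-1})^nM(a^p_rf)$. Hence
\begin{equation}\label{scale}
[f]_{\sigma\eps,p}\leq C\max(\sigma,\sigma^{-1})^n[f]_{\eps,p}.
\end{equation}
{\rm(ii)} For $f_k\in L^2$ we have $[f]_\eps\leq C\sup\big\{|\sum_k\langle f_k,g_k\rangle|:g_k\in L^2,\ [g]'_\eps\leq1\big\}$.
\end{lem}

\begin{proof}
(i) The case $\sigma\leq1$ is clear. For $\sigma>1$ cover $B(x,\sigma r)$ by balls $B_i$ of radius $r/2$ with bounded overlap. Then sum the inequalities $\|f\|_{L^p(B_i)}\leq Cr^{n/p-n}\int_{B_i}a^p_rf$. The estimate \eqref{scale} follows by (W1).

(ii) Tile $\IR^n$ by cubes $Q$ of diameter $\eps_k$, and let $\tilde f_k$ equal the quadratic mean of $f_k$ over $Q$ on each $Q$. Then $a_{\eps_k}f_k\leq CM\tilde f_k$, so $[f]_\eps\leq C\|\tilde f\|_\XX$. Given bounded $b_k\geq0$ with compact support, put $g_k=(f_k/\tilde f_k)\,|Q|^{-1}\int_Qb_k$ on $Q$, with $0/0=0$. Then $\langle f_k,g_k\rangle=\int\tilde f_kb_k$ and $a_{\eps_k}g_k\leq CMb_k$. Now use the duality of $\XX$ and $\XX'$, and (W1).
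\end{proof}

\noindent{\bf Mollifiers.}
Fix a radial $\varphi^0\in C_0^\infty(B_{1/2})$ with $\varphi^0\geq0$, $\varphi^0>0$ on $B_{1/4}$ and $\int\varphi^0=1$. Let $\varphi=\varphi^0*\varphi^0$ and $P_\delta f=\varphi_\delta*f$. The function $\varphi^0_{1/2}-\varphi^0$ is radial with mean zero, so it equals $\Delta\beta$ for a radial $\beta\in C_0^\infty(B_{1/2})$. Consequently,
\begin{equation}\label{factor}
\varphi_{1/2}-\varphi=\sum_{j=1}^n\beta^j*\alpha^j,\qquad\beta^j=\partial_j\beta,\quad\alpha^j=\partial_j(\varphi^0_{1/2}+\varphi^0).
\end{equation}
All $\alpha^j$ and $\beta^j$ are odd and supported in $B_{1/2}$.

\subsection{Bogovski\u{\i} operators and solenoidal approximation}\label{S2.2}

The following properties of $\Omega$ hold at all scales $r>0$.
\begin{enumerate}
\item[(G1)] $|\Omega\cap B(x,r)|\geq cr^n$ for $x\in\overline\Omega$, and $|\{d<\delta\}\cap B(x,r)|\leq C\delta r^{n-1}$ for $x\in\IR^n$, $\delta>0$.
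\item[(G2)] If $B(x,r)$ meets $\Omega$, there is a domain $D$ with $\Omega\cap B(x,r)\subset D\subset\Omega\cap B(x,\kappa r)$ which is a John domain of diameter $\simeq r$. Both $\kappa$ and the John constant depend only on $\Omega$.
\end{enumerate}
For (G2), take the ball itself if it lies in $\Omega$. Otherwise take the part of $\Omega$ in a coordinate cylinder if $r$ is small, and $\Omega\cap B_{2R+2r}$ if it is not. On these domains the Sobolev--Poincar\'e inequalities hold with scale invariant constants \cite{Boj}. Moreover, for $1<p<\infty$ and $g\in L^p(D)$ with mean zero there is $\BB_Dg\in H^{1,p}_0(D)$ with
\[
\dv\BB_Dg=g,\qquad r^{-1}\|\BB_Dg\|_{L^p}+\|\nabla\BB_Dg\|_{L^p}\leq C\|g\|_{L^p},
\]
where $C$ depends only on $p$ and $\Omega$, see \cite{DRS}.

The next lemma corrects a mollified solenoidal field so that it satisfies the no-slip condition.

\begin{lem}\label{LJ}
For $\eps>0$ and $F\in L^2_\sigma(\Omega)$ there is $J_\eps F\in V$ such that $e=J_\eps F-P_\eps F$ satisfies
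\begin{equation}\label{Jerr}
a_\eps(e,\eps\nabla e)\leq C\,a^1_{K\eps}(F\one_{\{d<4\eps\}})\quad\text{on }\IR^n.
\end{equation}
Consequently, $a_\rho(e,\eps\nabla e)\leq C\,a_{K\rho}(F\one_{\{d<4\eps\}})$ for all $\rho\geq\eps$.
\end{lem}

\begin{proof}
Let $\{x_i\}$ be a maximal $\eps$-separated subset of $\partial\Omega$. Choose $\chi_i\in C_0^\infty(B(x_i,4\eps))$ with $0\leq\chi_i\leq1$, $|\nabla\chi_i|\leq C/\eps$ and $\sum\chi_i=1$ on $\{d\leq2\eps\}$. Put $\chi_*=1-\sum\chi_i$. The function $\mu=P_\eps\one_\Omega$ is bounded below on $\Omega$ by (G1), and equals $1$ on $\Omega\cap\{d\geq\eps\}$. Define
\[
h_i=\one_\Omega\,P_\eps\big(\mu^{-1}F\cdot\nabla\chi_i\big).
\]
Then $\int h_i=\int F\cdot\nabla\chi_i=0$. Furthermore, $h_i$ is supported in $\overline\Omega\cap B(x_i,5\eps)$, and
\[
|h_i|\leq C\eps^{-1-n}\int_{B(x_i,4\eps)}|F|.
\]
Let $D_i$ be the domain given by (G2) for $B(x_i,5\eps)$, and set
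\[
J_\eps F=P_\eps(\chi_*F)+\sum_i\BB_{D_i}h_i\in H^1_0(\Omega).
\]
The function $F\cdot\nabla\chi_*$ is supported in $\Omega\cap\{d\geq2\eps\}$. Hence
\[
\sum_ih_i=-P_\eps(F\cdot\nabla\chi_*)=-\dv P_\eps(\chi_*F),
\]
and $J_\eps F\in V$. Finally, $e=\sum_i\big(\BB_{D_i}h_i-P_\eps(\chi_iF)\big)$, and only a bounded number of summands meet any ball of radius $\eps$. This gives \eqref{Jerr}. The last assertion follows by squaring \eqref{Jerr}, integrating over a ball of radius $2\rho$, and using Jensen's inequality.
\end{proof}

We also need a Meyers type estimate for the Neumann problem.

\begin{lem}\label{LMey}
There is $p_0>2$ such that for all $f\in L^2(\IR^n)$, $x\in\IR^n$ and $r>0$,
\[
a^{p_0}_r(\QQ f)(x)\leq C\big(a^1_{2r}(\QQ f)(x)+\|f\|_{L^\infty(B(x,2r))}\big).
\]
\end{lem}

\begin{proof}
Write $\QQ f=\nabla\psi$ in $\Omega$ and let $H=|\QQ f|+\|f\|_{L^\infty(B(x,2r))}$. Test the equation $\langle\QQ f-f\one_\Omega,\nabla\xi\rangle=0$ with $\xi=\chi^2(\psi-c)$, where $\chi$ is a cut off function, and apply the Sobolev--Poincar\'e inequality on the domains of (G2). This gives
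\[
a_\rho H(y)\leq C\,a^{2n/(n+1)}_{2\kappa\rho}H(y)\qquad\text{whenever }B(y,2\kappa\rho)\subset B(x,2r).
\]
By Gehring's lemma \cite[Chapter V]{Giaq} the exponent on the left of this weak reverse H\"older inequality can be raised to some $p_0>2$. By \cite{IN} the exponent on the right can be lowered to $1$.
\end{proof}

\subsection{Stokes operators}\label{S2.3}

The Stokes operator $A$ is the self-adjoint operator in $L^2_\sigma(\Omega)$ associated with the form $\langle\nabla u,\nabla v\rangle$ on $V$. It is nonnegative and injective. The property used in Theorem \ref{T2} concerns the stationary system
\begin{equation}\label{stat}
-\Delta u+\nabla\pr=f,\qquad\dv u=g
\end{equation}
on the bounded domain $\Omega_0=\Omega\cap B_{3R}$.
\begin{enumerate}
\item[(S)] For each $p$ with $2<p<n$, every solution $(u,\pr)\in H^1_0(\Omega_0)\times L^2(\Omega_0)$ of \eqref{stat} satisfies
\[
\|\nabla u\|_{L^p}+\|\pr\|_{L^p}\leq C\big(\|f\|_{H^{-1,p}}+\|g\|_{L^p}+\|\pr\|_{L^2}\big).
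\]
\end{enumerate}
For $n=2$ there is nothing to check. For Lipschitz domains in $\IR^3$, (S) is due to Brown and Shen \cite{BS}; see also \cite{DM,MW}. For $C^1$ domains in any dimension see \cite{GSS,DM}.

A standard cut off argument turns (S) into a scale invariant estimate on $\Omega$.

\begin{lem}\label{Lstat}
Assume {\rm(S)}. Let $2<p<n$ and $\frac1{p_*}=\frac1p+\frac1n$. If $(u,\pr)\in H^1_0(\Omega)\times L^2(\Omega)$ has bounded support and solves \eqref{stat} in $\Omega$, then
\[
\|\nabla u\|_{L^p(\Omega)}+\|\pr\|_{L^p(\Omega)}\leq C\big(\|f\|_{L^{p_*}(\Omega)}+\|g\|_{L^p(\Omega)}\big),
\]
with $C$ independent of the support.
\end{lem}

\begin{proof}
Let $E$ denote the sum of the norms of the data. Let $(u_0,\pr_0)$ be the solution on $\IR^n$ given by the fundamental solution. By the Calder\'on--Zygmund and Sobolev inequalities,
\[
\|u_0\|_{L^{np/(n-p)}}+\|\nabla u_0\|_{L^p}+\|\pr_0\|_{L^p}\leq CE.
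\]
Since the data have bounded support, these norms are also finite with $2$ in place of $p$. Take $\chi\in C_0^\infty(B_R)$ equal to $1$ near $\Omega^c$. The pair $(u_1,\pr_1)=(u,\pr)-(1-\chi)(u_0,\pr_0)$ solves \eqref{stat} in $\Omega$ with zero boundary values. Its data $f_1,g_1$ are supported in $B_R$ and satisfy $\|f_1\|_{L^{p_*}}+\|g_1\|_{L^p}\leq CE$.

Testing with Bogovski\u{\i} fields on $\Omega\cap B_r$ and letting $r\to\infty$ gives $\|\pr_1\|_{L^2}\leq C(\|\nabla u_1\|_{L^2}+E)$. Testing with $u_1$ gives $\|\nabla u_1\|_{L^2}^2\leq CE(\|\nabla u_1\|_{L^2}+\|\pr_1\|_{L^2})$. Hence
\[
\|u_1\|_{L^{2n/(n-2)}}+\|\nabla u_1\|_{L^2}+\|\pr_1\|_{L^2}\leq CE.
\]
By interior regularity, $|u_1|+|\nabla u_1|+|\pr_1|\leq CE$ outside $B_{2R}$. This gives the $L^p$ bound for $\nabla u_1$ and $\pr_1$ there. To get it in $\Omega\cap B_{2R}$, multiply $(u_1,\pr_1)$ by a function in $C_0^\infty(B_{3R})$ which equals $1$ on $B_{2R}$, and apply (S).
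\end{proof}

\section{Main Results and Proofs}\label{S3}

In Theorems \ref{T1} and \ref{T2}, (ii) implies (iii) by the choice $h(z)=e^{-tz}$, and (iii) implies (iv) by Fatou's lemma as $t\to0$. The main task is to show that (iv) implies (ii) when $w\in\Aq$.

Accordingly, \emph{in Subsects.~\ref{S3.1} and \ref{S3.2} we assume that $w\in\Aq$ and that $\PP$ is bounded on $X$.} By self-adjointness $\PP$ is then bounded on $X'$. By the Marcinkiewicz--Zygmund theorem it is bounded on $\XX$ and $\XX'$. Thus every result below also holds with $X$ and $X'$ interchanged.

\subsection{Resolvent estimates for local averages}\label{S3.1}

This subsection does not use (S). We begin with the test fields for the duality argument.

\begin{lem}\label{Ltest}
There is $s>0$ with the following property. Let $g\in L^2(\IR^n)$ and $\rho\geq16\eps>0$. Put $G=\PP P_\rho g$, $v=J_\eps G$ and $H=MG+Mg$. Then
\[
a_\rho G\leq CH,\qquad a_\rho(G-v,\eps\nabla v)\leq C(\eps/\rho)^sH\qquad\text{on }\IR^n.
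\]
\end{lem}

\begin{proof}
Fix $x$ and put $\gamma=P_\rho g$. On $B(x,2K\rho)$ we have $|\gamma|+\rho|\nabla\gamma|\leq CMg(x)$. Since $G=\gamma\one_\Omega-\QQ\gamma$, Lemma \ref{LMey} gives $a^{p_0}_{K\rho}G(x)\leq CH(x)$. This proves the first estimate.

Let $\delta=(\eps\rho)^{1/2}$, so that $4\eps\leq\delta\leq\rho/4$. By H\"older's inequality and (G1),
\begin{equation}\label{layer}
a_{K\rho}(G\one_{\{d<2\delta\}})(x)\leq C(\delta/\rho)^{\frac12-\frac1{p_0}}H(x).
\end{equation}
In $\Omega$ we have $\QQ\gamma=\nabla\psi$ with $\Delta\psi=\dv\gamma$. Interior $H^2$ estimates on balls of radius $\delta/8$ give
\begin{equation}\label{inner}
a_{2\rho}(\one_{\{d>\delta/2\}}\nabla G)(x)\leq C\delta^{-1}H(x).
\end{equation}
Now estimate $(G-P_\eps G,\eps\nabla P_\eps G)$ in $L^2(B(x,\rho))$. On $\{d<\delta\}$ use \eqref{layer}. On $\{d\geq\delta\}$ use \eqref{inner}, which contributes the factor $\eps/\delta$. The remainder $v-P_\eps G$ and its gradient are controlled by Lemma \ref{LJ} and \eqref{layer}. Since $\eps/\delta=\delta/\rho=(\eps/\rho)^{1/2}$, the assertion follows with $s=\frac14-\frac1{2p_0}$.
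\end{proof}

\begin{prop}\label{Pres}
Let $0<\omega<\pi$. Let $\eps_k>0$, $|\zeta_k|=1$, $|\arg\zeta_k|\leq\omega$ and $f_k\in L^2(\Omega)$. Put
\[
u_k=(1+\zeta_k\eps_k^2A)^{-1}\PP f_k,\qquad U_k=(u_k,\eps_k\nabla u_k).
\]
Then $[U]_\eps\leq C[f]_\eps$, where $C$ is independent of $(\eps_k)$, $(\zeta_k)$ and $(f_k)$.
\end{prop}

\begin{proof}
Let $\rho_k=L\eps_k$ and $r_k=N\rho_k$, where $L\geq16$ and $N\geq1$ will be chosen later. Until then, constants do not depend on $L$ or $N$. In Steps 1 and 2 we omit the index $k$. There is a pressure $\pr\in L^2_{\rm loc}(\overline\Omega)$ such that
\begin{equation}\label{res}
u-\zeta\eps^2\Delta u+\nabla\pr=f\quad\text{in }\Omega,\qquad u\in V.
\end{equation}

{\bf Step 1: a local energy inequality.}
Suppose that $B(x,2r)$ meets $\Omega$, and let $D$ be the corresponding domain from (G2). Normalize $\int_D\pr=0$ and test \eqref{res} with $b=\BB_D\pr$:
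\[
\|\pr\|^2_{L^2(D)}=\langle P_\rho^2u-f,b\rangle+\langle u,b-P_\rho^2b\rangle+\zeta\eps^2\langle\nabla u,\nabla b\rangle.
\]
We have $\|b\|_{L^2}\leq Cr\|\nabla b\|_{L^2}$, $\|b-P_\rho^2b\|_{L^2}\leq2\rho\|\nabla b\|_{L^2}$ and $\|\nabla b\|_{L^2}\leq C\|\pr\|_{L^2(D)}$. Since $\eps\leq\rho=r/N$, it follows that
\begin{equation}\label{press}
r^{-1}\|\pr\|_{L^2(D)}\leq C\big(\|f\|+\|P_\rho^2u\|+N^{-1}\|U\|\big),
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(B(x,Kr))$.

Next test \eqref{res} with $\chi^2u$, where $\chi\in C_0^\infty(B(x,2r))$ equals $1$ on $B(x,r)$ and $|\nabla\chi|\leq C/r$. Since $|y_1+\zeta y_2|\geq c_\omega(y_1+y_2)$ for $y_1,y_2\geq0$, we obtain
\[
\|\chi U\|\leq C\big(\|f\|+(\eps/r)\|u\|+r^{-1}\|\pr\|_{L^2(D)}\big).
\]
On $B(x,Kr)$ we have $|P_\rho^2u|\leq CN^nM(P_\rho u)(x)$. Together with \eqref{press} and Lemma \ref{Laver} (i) this yields
\begin{equation}\label{cacc}
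a_rU\leq C\big(M(a_rf)+N^nM(P_\rho u)+N^{-1}M(a_rU)\big)\quad\text{on }\IR^n.
\end{equation}

{\bf Step 2: the mollified solution.}
Given $g\in L^2(\IR^n)$, define $G$, $v$ and $H$ as in Lemma \ref{Ltest}. Since $u\in L^2_\sigma(\Omega)$ and $v\in V$, equation \eqref{res} gives
\[
\langle P_\rho u,g\rangle=\langle u,G\rangle=\langle u,G-v\rangle+\langle f,v\rangle-\zeta\eps^2\langle\nabla u,\nabla v\rangle.
\]
Hence \eqref{pair} and Lemma \ref{Ltest} imply
\begin{equation}\label{dual}
|\langle P_\rho u,g\rangle|\leq C\int_{\IR^n}\big(a_\rho f+L^{-s}a_\rho U\big)H\dd x.
\end{equation}

{\bf Step 3: absorption.}
Return to sequences. By (W1) and the boundedness of $\PP$, the map $(g_k)\mapsto(H_k)$ is bounded on $\XX'$ and on $L^2(\ell^2)$. Sum \eqref{dual} over $k$ and use duality for the norm \eqref{Knorm}. Since $a_\rho\leq N^{n/2}a_r$, we get
\[
\|P_\rho u\|_{(\nu)}\leq CN^{n/2}\big(\|a_rf\|_{(\nu)}+L^{-s}\|a_rU\|_{(\nu)}\big).
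\]
Inserting this into \eqref{cacc} gives
\[
\|a_rU\|_{(\nu)}\leq CN^{3n/2}\|a_rf\|_{(\nu)}+C\big(N^{-1}+N^{3n/2}L^{-s}\big)\|a_rU\|_{(\nu)}.
\]
The left side is finite because $U_k\in L^2$. Fix first $N$ and then $L$ so large that the last term can be absorbed. Letting $\nu\to\infty$ we find $[U]_{NL\eps}\leq C[f]_{NL\eps}$. By \eqref{scale} this is the assertion.
\end{proof}

\subsection{Construction of the $\Hinf$-calculus}\label{S3.2}

In this subsection we also assume (S). It is used only in the following lemma. Let $T_k=(1+\eps_k^2A)^{-1}\PP$.

\begin{lem}\label{Lgain}
For $2\leq t<\infty$ we have $[(T_k^nf_k)_k]_{\eps,t}\leq C[f]_\eps$.
\end{lem}

\begin{proof}
Let $p=2$ or $2<p<n$, and let $2\leq\tilde p<\infty$ with $\frac1{\tilde p}\geq\frac1p-\frac1n$. We claim that $u=(1+\eps^2A)^{-1}\PP f$ and $U=(u,\eps\nabla u)$ satisfy
\begin{equation}\label{gain}
a^{\tilde p}_\eps u\leq C\big(a_{K\eps}U+a^p_{K\eps}f\big).
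\end{equation}
For $p=2$ this is Sobolev's inequality for the zero extension of $u$.

Let $2<p<n$ and fix $x$. Normalize the pressure in \eqref{res} on the domain of (G2) for the ball $B(x,2^n\eps)$, and put $Z=(U,\eps^{-1}\pr)$. As in \eqref{press},
\[
a_{2^n\eps}Z(x)\leq C\big(a_{K\eps}U+a_{K\eps}f\big)(x).
\]
Let $\eps\leq r\leq2^{n-1}\eps$, and let $\chi$ be a cut off function for $B(x,r)\subset B(x,2r)$. The pair $(\chi u,\eps^{-2}\chi\pr)$ solves \eqref{stat} with divergence $u\cdot\nabla\chi$ and with a force bounded by $C\eps^{-2}(|f|+|Z|)\one_{B(x,2r)}$. Suppose $2\leq p_1<p_2\leq p$ and $\frac1{p_2}\geq\frac1{p_1}-\frac1n$. Then Lemma \ref{Lstat} and Sobolev's inequality for $u$ give
\[
a^{p_2}_rZ(x)\leq C\big(a^{p_1}_{2r}Z+a^{p_1}_{2r}f\big)(x).
\]
At most $n$ such steps lead from the exponent $2$ to $p$. Thus $a^p_\eps U$ is bounded by the right side of \eqref{gain}, and Sobolev's inequality proves the claim.

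By \eqref{gain}, \eqref{scale} and Proposition \ref{Pres} we have $[Tf]_{\eps,\tilde p}\leq C[f]_{\eps,p}$. Apply this successively to the exponents $t_j$ given by $\frac1{t_j}=\min\{\frac12,\frac1t+\frac{n-j}n\}$, $0\leq j\leq n$. Here $t_0=2$, $t_n=t$, and for $j<n$ either $t_j=2$ or $2<t_j<n$.
\end{proof}

We now prove the square function estimate. Put $\Psi(z)=z(1+z)^{-n-1}$.

\begin{prop}\label{Psq}
Let $1\leq\tau\leq2$ and $\eps_k=\tau2^k$, where $k$ runs through a finite subset of $\mathbb Z$. For $F\in L^2_\sigma(\Omega)\cap X$,
\[
\big[(\Psi(\eps_k^2A)F)_k\big]_\eps\leq C\|F\|_X,
\]
with $C$ independent of $\tau$ and of the index set.
\end{prop}

\begin{proof}
We use Lemma \ref{Laver} (ii). Let $g_k\in L^2$ and $[g]'_\eps\leq1$. Put
\[
y_k=T_k^{n+1}g_k,\qquad u_k=\eps_k^2Ay_k=T_k^ng_k-T_k^{n+1}g_k.
\]
Fix $p\in(1,2)$ as in (W1) and $t\in(p',\infty)$. By Proposition \ref{Pres} and Lemma \ref{Lgain}, both applied in $X'$,
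\begin{equation}\label{uy}
[u]'_{\eps,t}+[\eps\nabla u]'_\eps+[\eps\nabla y]'_\eps\leq C.
\end{equation}
Let $e_k=J_{\eps_k}F-P_{\eps_k}F$. Since $J_{\eps_k}F\in V$, we have $\langle J_{\eps_k}F,u_k\rangle=\eps_k^2\langle\nabla J_{\eps_k}F,\nabla y_k\rangle$. Therefore
\begin{align*}
\langle\Psi(\eps_k^2A)F,g_k\rangle=\langle F,u_k\rangle
&=\langle F-P_{\eps_k}F,u_k\rangle+\eps_k^2\langle\nabla P_{\eps_k}F,\nabla y_k\rangle\\
&\quad+\big(\eps_k^2\langle\nabla e_k,\nabla y_k\rangle-\langle e_k,u_k\rangle\big)=:I_k+II_k+III_k.
\end{align*}

{\bf High frequencies.}
Write $\eps_j=\tau2^j$ for all $j\in\mathbb Z$. By \eqref{factor},
\[
F-P_{\eps_k}F=\sum_{m\geq0}\sum_{j=1}^n\beta^j_{\eps_{k-m}}*\alpha^j_{\eps_{k-m}}*F\quad\text{in }L^2.
\]
Hence by \eqref{pair}
\[
|I_k|\leq\sum_{m,j}\int_{\IR^n}M_p\big(\alpha^j_{\eps_{k-m}}*F\big)\;a^{p'}_{\eps_k}\big(\beta^j_{\eps_{k-m}}*u_k\big)\dd x.
\]
Since $\beta^j$ has mean zero,
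\[
a_{\eps_k}(\beta^j_{\eps_{k-m}}*u_k)\leq C2^{-m}a_{2\eps_k}(\eps_k\nabla u_k),\qquad
a^t_{\eps_k}(\beta^j_{\eps_{k-m}}*u_k)\leq Ca^t_{2\eps_k}u_k.
\]
As $2<p'<t$, H\"older's inequality gives some $\vartheta>0$ with
\[
a^{p'}_{\eps_k}(\beta^j_{\eps_{k-m}}*u_k)\leq C2^{-m\vartheta}\big(a_{2\eps_k}(\eps_k\nabla u_k)+a^t_{2\eps_k}u_k\big).
\]
Sum first over $k$, using (W1), (W2), \eqref{scale} and \eqref{uy}, and then over $m$. This gives $\sum_k|I_k|\leq C\|F\|_X$.

{\bf Low frequencies.}
We have $\eps_k\nabla P_{\eps_k}F=\varphi^0_{\eps_k}*\big((\nabla\varphi^0)_{\eps_k}*F\big)$, so that
\[
a_{\eps_k}(\eps_k\nabla P_{\eps_k}F)\leq CM\big((\nabla\varphi^0)_{\eps_k}*F\big).
\]
By (W1), (W2), \eqref{pair} and \eqref{uy} we get $\sum_k|II_k|\leq C\|F\|_X$.

{\bf Boundary layers.}
Let $F_j=F\one_{\{2\eps_j\leq d<4\eps_j\}}$. Then $F\one_{\{d<4\eps_k\}}=\sum_{m\geq0}F_{k-m}$. By \eqref{Jerr}, H\"older's inequality and (G1),
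\[
a_{\eps_k}(e_k,\eps_k\nabla e_k)\leq C\sum_{m\geq0}a^1_{K\eps_k}F_{k-m}\leq C\sum_{m\geq0}2^{-m/p'}M_pF_{k-m}.
\]
The layers are disjoint, so $\sum_j|F_j|^2=|F|^2$ almost everywhere. Hence (W1) gives $[(e,\eps\nabla e)]_\eps\leq C\|F\|_X$. By \eqref{pair} and \eqref{uy} we conclude that $\sum_k|III_k|\leq C\|F\|_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It remains to prove (ii) under the standing assumptions. Let $h$ be holomorphic on $\Sigma_\phi$ with $|h|_{\infty,\phi}\leq1$, and put $\Theta(z)=z^{n+1}(1+z)^{-2n-2}$. Let $\Gamma$ be the positively oriented boundary of $\Sigma_{\phi/2}$. For $\eps>0$,
\[
h(A)\Theta(\eps^2A)=\frac1{2\pi i}\int_\Gamma h(z/\eps^2)\,\Theta(z)\big(1+\zeta\,\eps^2|z|^{-1}A\big)^{-1}\frac{\dd z}z,\qquad\zeta=-\frac{|z|}z.
\]
Here $|\arg\zeta|=\pi-\phi/2$. Apply Proposition \ref{Pres} with the scales $|z|^{-1/2}\eps_k$, and return to the scales $\eps_k$ on both sides by \eqref{scale}. This costs a factor $C\max(|z|,|z|^{-1})^n$, which is integrable against $|\Theta(z)|\,|{\rm d}z|/|z|$. Thus
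\begin{equation}\label{hTheta}
\big[(h(A)\Theta(\eps_k^2A)f_k)_k\big]_\eps\leq C_\phi[f]_\eps,\qquad f_k\in L^2_\sigma(\Omega).
\end{equation}

Let $f\in L^2\cap X$ and $g\in L^2\cap X'$. Put $c_0=\int_0^\infty\Theta(\eps^2)\Psi(\eps^2)^2\,{\rm d}\eps/\eps>0$. Since $A$ is injective, the spectral theorem gives, with $\eps_k=\tau2^k$,
\[
c_0\langle h(A)\PP f,g\rangle=\int_1^2\sum_{k\in\mathbb Z}\big\langle h(A)\Theta(\eps_k^2A)\Psi(\eps_k^2A)\PP f,\ \Psi(\eps_k^2A)\PP g\big\rangle\frac{\dd\tau}\tau.
\]
By \eqref{pair}, \eqref{hTheta} and Proposition \ref{Psq} in $X$ and in $X'$, every finite partial sum is bounded by $C\|\PP f\|_X\|\PP g\|_{X'}\leq C\|f\|_X\|g\|_{X'}$. This proves \eqref{main}.
\end{proof}

\subsection{The Helmholtz projection on $C^1$ domains}\label{S3.3}

The weighted Helmholtz decomposition is known, see \cite{FS,Fr1}. We need its consistency with the $L^2$ projection and therefore include a short proof. It rests on the following extension by Auscher and Martell \cite[Theorem 3.14]{AM} of a theorem of Shen \cite{Shen05}.

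\smallskip
\emph{Let $1\leq p_1<q<p_2$, and let $T$ be sublinear and bounded on $L^{p_1}(\IR^n)$. Suppose that for some $K_2>K_1>1$ we have $a^{p_2}_r(Tf)(x)\leq Ca^{p_1}_{K_1r}(Tf)(x)$ whenever $f$ is bounded with compact support outside $B(x,K_2r)$. Then $\|Tf\|_{L^q_w}\leq C\|f\|_{L^q_w}$ for all bounded $f$ with compact support and all $w\in\mathscr A_{q/p_1}$ in the reverse H\"older class $RH_{(p_2/q)'}$.}
\smallskip

We also use a localization formula. Let $\chi\in C_0^\infty(\IR^n)$ and $\psi\in H^1_{\rm loc}(\overline\Omega)$. Suppose that $\int_\Omega\nabla\psi\cdot\nabla(\chi\xi)=0$ for all smooth $\xi$. If $b\in H^1_0(\Omega)$ and $\dv b=\nabla\psi\cdot\nabla\chi$, then $\chi\nabla\psi-b\in L^2_\sigma(\Omega)$. Hence for every constant $c$,
\begin{equation}\label{loc}
\nabla\big(\chi(\psi-c)\big)=\QQ\big(b+(\psi-c)\nabla\chi\big)\quad\text{in }\Omega.
\end{equation}

\begin{prop}\label{PHelm}
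If $\partial\Omega\in C^1$ and $w\in\Aq$, then $\PP$ is bounded on $L^q_w(\Omega)$.
\end{prop}

\begin{proof}
By Simader and Sohr \cite{SS}, $\QQ$ is bounded on $L^p(\Omega)$ for $1<p<\infty$. Let $f\in L^2$ vanish on $B(x,2\kappa r)$, and write $\QQ f=\nabla\psi$ in $\Omega$. We may assume that $B(x,r)$ meets $\Omega$. Let $\chi$ be a cut off function for $B(x,r)\subset B(x,2r)$, and let $D$ be the domain of (G2) for $B(x,2r)$. Use \eqref{loc} with $b=\BB_D(\nabla\psi\cdot\nabla\chi)$ and with $c$ the mean of $\psi$ over $D$. The Sobolev and Sobolev--Poincar\'e inequalities give
\[
a^{p}_r(\QQ f)(x)\leq Ca^t_{2\kappa r}(\QQ f)(x),\qquad2\leq t\leq p<\infty,\quad\tfrac1p\geq\tfrac1t-\tfrac1n.
\]
Iterate this and apply Lemma \ref{LMey}. For every $p_2<\infty$ we find $K$ such that $a^{p_2}_r(\QQ f)(x)\leq Ca^1_{Kr}(\QQ f)(x)$ if $f=0$ on $B(x,Kr)$.

Each $w\in\Aq$ lies in $\mathscr A_{q/p_1}\cap RH_{(p_2/q)'}$ for some $1<p_1<q<p_2<\infty$. So the theorem quoted above applies to the operators $f\mapsto|\QQ(f\mathbf e_j)|$, where $\mathbf e_j$ are the coordinate vectors. Truncation and Fatou's lemma extend the estimate to $L^2\cap L^q_w$.
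\end{proof}

Since $C^1$ domains satisfy (S), Theorem \ref{T2} and Proposition \ref{PHelm} show that (i) implies (ii) in Theorem \ref{T1}.

\subsection{Necessity of the Muckenhoupt condition}\label{S3.4}

The following proposition completes the proof of Theorem \ref{T1}. Its first step is the classical argument for singular integrals, cf.~\cite[Chapter IV]{GR}. That argument does not reach the boundary, where we use an approximately harmonic test function instead.

\begin{prop}\label{Pnec}
Let $\partial\Omega\in C^1$ and let $w:\Omega\to(0,\infty)$ be measurable. If $\PP$ is bounded on $L^q_w(\Omega)$, then $w$ extends to a weight in $\Aq(\IR^n)$.
\end{prop}

\begin{proof}
By duality $\QQ$ is bounded on $L^q_w(\Omega)$ and on $L^{q'}_{w'}(\Omega)$. So whatever we prove for $w$ also holds for $w'$.

{\bf Step 1: interior balls.}
We show that there is $K_0$ such that \eqref{Aq} holds for $B=B(x,r)$ whenever $x\in\Omega$ and $K_0r\leq d(x)$. Let $\QQ_0=\nabla\Delta^{-1}\dv$ on $\IR^n$. Let $f=f_1\mathbf e_1$, where $f_1\geq0$ is bounded and supported in $B$, and put $\tilde f=P_{d(x)/4}f$. By the mean value property, $\Delta^{-1}\dv(f-\tilde f)$ has compact support in $\Omega$. Hence $\QQ(f-\tilde f)=\QQ_0(f-\tilde f)$, that is,
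\[
(\QQ-\QQ_0)f=(\QQ-\QQ_0)\tilde f\quad\text{in }\Omega.
\]
This field is harmonic in $\Omega$, and its $L^2$ norm is at most $Cd(x)^{-n/2}\int f_1$. Therefore it is bounded by $Cd(x)^{-n}\int f_1$ on $B(x,d(x)/2)$.

Off the support of $f_1$, the first component of $\QQ_0f$ is the convolution of $f_1$ with $c_n(|y|^2-ny_1^2)|y|^{-n-2}$. Choose $L=L(n)$ so that $|\QQ_0f|\geq cr^{-n}\int f_1$ on $B^*=B+Lr\mathbf e_1$. If $K_0$ is large, the same lower bound holds for $\QQ f$ with $c/2$. Taking the supremum over $f_1$ gives
\[
w(B^*)^{1/q}w'(B)^{1/q'}\leq C|B|.
\]
For large $K_0$ the roles of $B$ and $B^*$ can be interchanged. Multiply the two inequalities and use $|B|\leq w(B^*)^{1/q}w'(B^*)^{1/q'}$ to obtain \eqref{Aq}.

{\bf Step 2: chains of balls.}
For $x\in\Omega$ let $B^x=B(x,d(x)/K_0)$. By \eqref{Aq} and H\"older's inequality, $w(B^x)\leq C(|B^x|/|E|)^qw(E)$ for $E\subset B^x$. In particular, $w(B^x)\simeq w(B^y)$ if $y\in\frac12B^x$.

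For $z\in\partial\Omega$ and $r>0$ choose $x=x(z,r)\in\Omega\cap B(z,r)$ with $d(x)\geq cr$, and put $W(z,r)=w(B^x)$. Since $\Omega$ is an exterior Lipschitz domain, any $y\in\Omega\cap B(z,10r)$ is joined to $x$ by a chain of $O(\log(20r/d(y)))$ such balls. Hence $w(B^y)\leq C(r/d(y))^\mu W(z,r)$ for some $\mu>0$. The points $y$ with $d(y)\simeq2^{-k}r$ are covered by $O(2^{nk})$ balls $B^y$. If the integer $m$ satisfies $mq>\mu+n$, we obtain
\begin{equation}\label{chain}
\int_{\Omega\cap B(z,10r)}(d/r)^{mq}\,w\dd x\leq CW(z,r).
\end{equation}
In Steps 3 and 4 we remove the factor $(d/r)^{mq}$, proving that
\begin{equation}\label{bdry}
w(\Omega\cap B(z,r))\leq CW(z,r),\qquad z\in\partial\Omega,\ r>0.
\end{equation}

{\bf Step 3: small radii.}
Take $\xi\in C_0^\infty(\{y'\in\IR^{n-1}:|y'|<3\})$ with $\xi(y')=y_1$ for $|y'|\leq2$. Take $\chi\in C_0^\infty(-3,3)$ with $\chi=1$ on $[-2,2]$. On the upper half space define
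\[
\psi_1(y)=\sum_{j=0}^m\frac{(-1)^jy_n^{2j}}{(2j)!}(\Delta')^j\xi(y'),\qquad b(y)=\chi(y_n)\int_0^{y_n}\nabla'\psi_1(y',\sigma)\dd\sigma,
\]
and put $\psi_0=\chi(y_n)\psi_1$ and $F_0=(\partial_nb,-\dv'b)$. The field $F_0$ is solenoidal, and its normal component vanishes on $\{y_n=0\}$. We have $\Delta\psi_1=O(y_n^{2m})$, and $\partial_n\psi_1=0$ on $\{y_n=0\}$. Hence, for $0\leq y_n\leq2$,
\[
\nabla\psi_0-F_0=\mathbf e_n\int_0^{y_n}\Delta\psi_1(y',\sigma)\dd\sigma.
\]
Thus $|\nabla\psi_0-F_0|\leq Cy_n^m$ on the whole half space. Also, $\psi_0=y_1$ for $|y'|\leq2$, $0\leq y_n\leq2$.

Let $0<\delta\leq\frac12$. Since $\partial\Omega\in C^1$, there is $r_\delta>0$ with the following property. For $r\leq r_\delta$ and $z\in\partial\Omega$, in suitable coordinates with origin $z$, the domain is given in $B(z,10r)$ by $x_n>\omega(x')$, where $\omega(0)=0$ and $|\nabla\omega|\leq\delta$. Put $\Phi(x)=(x',x_n-\omega(x'))$ and
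\[
\psi(x)=r\psi_0(\Phi(x)/r),\qquad F(x)=D\Phi(x)^{-1}F_0(\Phi(x)/r)
\]
on $\Omega\cap B(z,10r)$, extended by zero. Since $\det D\Phi=1$, we have $F\in L^2_\sigma(\Omega)$. Therefore $\nabla\psi=\QQ(\nabla\psi-F)$ in $\Omega$. Moreover, $|D\Phi-I|\leq\delta$ and $\Phi_n\simeq d$, so that
\[
|\nabla\psi-F|\leq C(d/r)^m\one_{B(z,10r)}+C\delta|\nabla\psi|\quad\text{in }\Omega.
\]
Use the norm \eqref{Knorm} with $L^q_w(\Omega)$ and $L^2(\Omega)$. By \eqref{chain},
\[
\|\nabla\psi\|_{(\nu)}\leq CW(z,r)^{1/q}+C\delta\|\nabla\psi\|_{(\nu)}.
\]
Fix $\delta$ so small that the last term is absorbed, and let $\nu\to\infty$. Since $|\nabla\psi|=1$ on $\Omega\cap B(z,r)$, this proves \eqref{bdry} for $r\leq r_\delta$.

In particular, $w$ is integrable on bounded subsets of $\Omega$. By Step 2, $W(z,r)$ is bounded below for $r$ in a compact subset of $(0,\infty)$. Hence \eqref{bdry} holds for $r\leq R_1$, for any fixed $R_1$.

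{\bf Step 4: large radii.}
Choose a solenoidal $f\in C_0^\infty(\IR^n)$ with $f=\mathbf e_1$ on $B_R$, and define $\psi$ by $\nabla\psi=\mathbf e_1-\QQ f$ in $\Omega$. Then $\nabla\psi=(\mathbf e_1-f)+\PP f$ is orthogonal to the gradients of all test functions on $\IR^n$. The field $\QQ f$ is harmonic in $\Omega$ and square integrable, so it tends to $0$ at infinity. Hence $\frac12\leq|\nabla\psi|\leq2$ outside some ball $B_{R_1}$, $R_1\geq R$.

Let $r\geq R_1$. Apply \eqref{loc} with a cut off function for $B_{2r}\subset B_{3r}$, with $b$ given by the Bogovski\u{\i} operator of the annulus $B_{3r}\setminus\overline{B_{2r}}$, and with $c$ the mean of $\psi$ there. By the $H^{1,p}$ estimate for some $p>n$, the field $b+(\psi-c)\nabla\chi$ is bounded uniformly in $r$. It is supported in the annulus. Together with \eqref{chain} this gives
\[
w(B_{2r}\setminus B_{R_1})\leq Cw(B_{3r}\setminus B_{2r})\leq CW(z,r).
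\]
Finally, $w(\Omega\cap B_{R_1})\leq Cw(B_{2R_1}\setminus B_{R_1})$, because both sides are fixed positive numbers. Since $B(z,r)\subset B_{2r}$, \eqref{bdry} is proved.

{\bf Step 5: extension.}
By \eqref{bdry} for $w$ and $w'$, and by Step 1,
\begin{equation}\label{AqOm}
w(\Omega\cap B)^{1/q}\,w'(\Omega\cap B)^{1/q'}\leq C|B|
\end{equation}
for all balls $B$ centered on $\partial\Omega$. Decompose the interior of $\Omega^c$ into Whitney cubes $Q$. Let $z_Q\in\partial\Omega$ be a point nearest to $Q$, and let $B^Q=B^x$ with $x=x(z_Q,\operatorname{diam}Q)$. Define $w=w(B^Q)/|B^Q|$ on $Q$. By Jensen's inequality, $w'\leq w'(B^Q)/|B^Q|$ on $Q$.

The balls $B^Q$ have bounded overlap, and $|B^Q|\simeq|Q|$. Hence $w(B)\leq Cw(\Omega\cap KB)$ and $w'(B)\leq Cw'(\Omega\cap KB)$ for balls $B$ centered on $\partial\Omega$. So \eqref{AqOm} gives \eqref{Aq} for these balls, and therefore for all $B(x,r)$ with $d(x)<K_0r$. Each remaining ball lies either in $\Omega$, where Step 1 applies, or in $\Omega^c$, where $w$ is comparable to a constant on it by Step 2.
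\end{proof}

\subsection{Applications}\label{S3.5}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T2} it suffices to show that $\PP$ is bounded on $X$. After a translation we may assume that $w\simeq1$ on $B_R\supset\Omega^c$. Choose $R'<R''<R$ with $\Omega^c\subset B_{R'}$, and $\chi\in C_0^\infty(B_{R''})$ with $\chi=1$ on $B_{R'}$.

For $f\in L^2(\Omega)\cap X$ let $F=f-\QQ_0f$ be its Helmholtz projection on $\IR^n$. Then $\|F\|_X\leq C\|f\|_X$ and $\PP f=\PP F$. Put $F_1=\chi F-\BB(F\cdot\nabla\chi)$, where $\BB$ is the Bogovski\u{\i} operator of the annulus $R'<|x|<R''$. We have $\|F_1\|_{L^q}\leq C\|f\|_X$ and $F-F_1\in L^2_\sigma(\Omega)$. Hence
\[
\PP f=F-\QQ F_1\quad\text{in }\Omega,\qquad\|\QQ F_1\|_{L^q}\leq C\|f\|_X.
\]
For $|x|>R''$ the field $\QQ F_1=-\PP F_1$ is the gradient of a harmonic function. It is square integrable and has zero flux through spheres. An expansion in spherical harmonics gives $|\QQ F_1(x)|\leq C|x|^{-n}\|f\|_X$ for $|x|\geq R$. There $|x|^{-n}\leq CM\one_{B_R}(x)$, and $M\one_{B_R}\in X$. Thus $\|\PP f\|_X\leq C\|f\|_X$.

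For the last assertion, $\PP$ is bounded on $L^q(\Omega)$ for $\frac32\leq q\leq3$ by \cite[Sect.~2.1]{TW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We first check that $L^2_\sigma(\Omega)\cap X\subset L^q_{\sigma,w}(\Omega)$. If $g\in L^{q'}_{w'}(\Omega)$ annihilates $C^\infty_{0,\sigma}(\Omega)$, then $g$ is a gradient by de Rham's theorem. Its potential extends to a function on $\IR^n$ with gradient in $X'$ \cite[Theorem 1.5]{Chua}. That gradient is a limit in $X'$ of gradients of test functions \cite[Corollary 4.3]{FS}. Hence $g$ annihilates $L^2_\sigma(\Omega)\cap X$, and the inclusion follows from the Hahn--Banach theorem.

Now apply \eqref{main} to $h(z)=\lambda/(\lambda+z)$ on a small sector. The operators $(\lambda+A)^{-1}$ extend to a pseudo-resolvent on $L^q_{\sigma,w}(\Omega)$ which satisfies the bound in (a). Let $F\in L^2_\sigma(\Omega)\cap X$. Then $\lambda(\lambda+A)^{-1}F$ tends to $F$ as $\lambda\to+\infty$ and to $0$ as $\lambda\to0+$. The convergence holds in $L^2$, and hence weakly in $X$. By density the weak limits persist for all $F\in L^q_{\sigma,w}(\Omega)$. So the pseudo-resolvent is the resolvent of an injective operator $A_{q,w}$ with dense domain and dense range.

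If $h$ decays like a power at $0$ and at $\infty$, the Dunford integrals for $h(A)F$ and $h(A_{q,w})F$ agree. Thus \eqref{main} is the bounded $\Hinf$-calculus of $A_{q,w}$, with angle $0$. Bounded imaginary powers and the interpolation identity follow by \cite[Sect.~2]{DHP}. Since $L^q_{\sigma,w}(\Omega)$ is a closed subspace of an $L^q$ space, it is a UMD space, and (c) follows by \cite[Sect.~4]{DHP}.
\end{proof}

\begin{rem}
In the setting of \cite{FT}, $A_{q,w}$ is the operator $-\PP\Delta$ with domain $H^{2,q}_w\cap H^{1,q}_{w,0}\cap L^q_{\sigma,w}$ considered there. Indeed, let $f\in C^\infty_{0,\sigma}(\Omega)$ and $u=(1+A)^{-1}f$. Then $u\in H^{2,p}_{\rm loc}(\overline\Omega)$ for all $p<\infty$. A cut off near the obstacle and the whole space formula show that $u$, $\nabla u$ and $\nabla^2u$ are $O(|x|^{-n})$. So $u$ belongs to that domain, and the two resolvents agree on a dense set. Hence Corollary \ref{C2} contains \cite[Theorem 1.1]{FT}.
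\end{rem}

\begin{thebibliography}{99}\small

\bibitem{AGH} K. Abe, Y. Giga, M. Hieber, Stokes resolvent estimates in spaces of bounded functions, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 537--559.

\bibitem{Abels} H. Abels, Bounded imaginary powers and $H_\infty$-calculus of the Stokes operator in two-dimensional exterior domains, Math. Z. 251 (2005), 589--605.

\bibitem{AJ} K. F. Andersen, R. T. John, Weighted inequalities for vector-valued maximal functions and singular integrals, Studia Math. 69 (1980), 19--31.

\bibitem{AM} P. Auscher, J. M. Martell, Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I, Adv. Math. 212 (2007), 225--276.

\bibitem{Boj} B. Bojarski, Remarks on Sobolev imbedding inequalities, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

\bibitem{BS} R. M. Brown, Z. Shen, Estimates for the Stokes operator in Lipschitz domains, Indiana Univ. Math. J. 44 (1995), 1183--1206.

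\bibitem{Chua} S.-K. Chua, Extension theorems on weighted Sobolev spaces, Indiana Univ. Math. J. 41 (1992), 1027--1076.

\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type, Mem. Amer. Math. Soc. 166 (2003), no. 788.

\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka, K. Schumacher, A decomposition technique for John domains, Ann. Acad. Sci. Fenn. Math. 35 (2010), 87--114.

\bibitem{DM} M. Dindo\v{s}, M. Mitrea, The stationary Navier--Stokes system in nonsmooth manifolds: the Poisson problem in Lipschitz and $C^1$ domains, Arch. Ration. Mech. Anal. 174 (2004), 1--47.

\bibitem{FMM} E. Fabes, O. Mendez, M. Mitrea, Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains, J. Funct. Anal. 159 (1998), 323--368.

\bibitem{FS} R. Farwig, H. Sohr, Weighted $L^q$-theory for the Stokes resolvent in exterior domains, J. Math. Soc. Japan 49 (1997), 251--288.

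\bibitem{FT} R. Farwig, K. Tsuda, The Stokes operator on exterior domains in homogeneous weighted function spaces: from weak theory to $\Hinf$-calculus to fractional domains, arXiv:2608.29002.

\bibitem{Fr1} A. Fr\"ohlich, The Helmholtz decomposition of weighted $L^q$-spaces for Muckenhoupt weights, Ann. Univ. Ferrara Sez. VII 46 (2000), 11--19.

\bibitem{Fr2} A. Fr\"ohlich, The Stokes operator in weighted $L^q$-spaces II: weighted resolvent estimates and maximal $L^p$-regularity, Math. Ann. 339 (2007), 287--316.

\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GSS} G. P. Galdi, C. G. Simader, H. Sohr, On the Stokes problem in Lipschitz domains, Ann. Mat. Pura Appl. 167 (1994), 147--163.

\bibitem{GR} J. Garc\'ia-Cuerva, J. L. Rubio de Francia, Weighted Norm Inequalities and Related Topics, North-Holland, 1985.

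\bibitem{GHHS} M. Geissert, H. Heck, M. Hieber, O. Sawada, Weak Neumann implies Stokes, J. Reine Angew. Math. 669 (2012), 75--100.

\bibitem{GS1} J. Geng, Z. Shen, Resolvent estimates for the Stokes operator in bounded and exterior $C^1$ domains, arXiv:2401.03222.

\bibitem{GS2} J. Geng, Z. Shen, Resolvent estimates in $L^\infty$ for the Stokes operator in nonsmooth domains, arXiv:2408.03844.

\bibitem{Giaq} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton Univ. Press, 1983.

\bibitem{Giga} Y. Giga, Domains of fractional powers of the Stokes operator in $L_r$ spaces, Arch. Ration. Mech. Anal. 89 (1985), 251--265.

\bibitem{GigaSohr} Y. Giga, H. Sohr, On the Stokes operator in exterior domains, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989), 103--130.

\bibitem{Heid} E. S. Heidrich, The Stokes operator with power weights outside the Muckenhoupt class, arXiv:2606.31542.

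\bibitem{IN} T. Iwaniec, C. A. Nolder, Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\IR^n$, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 267--282.

\bibitem{KKW} N. Kalton, P. Kunstmann, L. Weis, Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators, Math. Ann. 336 (2006), 747--801.

\bibitem{KW17} P. Kunstmann, L. Weis, New criteria for the $H^\infty$-calculus and the Stokes operator on bounded Lipschitz domains, J. Evol. Equ. 17 (2017), 387--409.

\bibitem{Liang} S. Liang, Maximal regularity for the Stokes operator in bounded $C^1$ domains, arXiv:2611.04464.

\bibitem{MW} M. Mitrea, M. Wright, Boundary value problems for the Stokes system in arbitrary Lipschitz domains, Ast\'erisque 344 (2012).

\bibitem{NS} A. Noll, J. Saal, $H^\infty$-calculus for the Stokes operator on $L_q$-spaces, Math. Z. 244 (2003), 651--688.

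\bibitem{Shen05} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier 55 (2005), 173--197.

\bibitem{Shen26} Z. Shen, Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain, arXiv:2609.02552.

\bibitem{SS} C. G. Simader, H. Sohr, A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains, in: Mathematical Problems Relating to the Navier--Stokes Equation, World Scientific, 1992, 1--35.

\bibitem{TW} P. Tolksdorf, K. Watanabe, The Navier--Stokes equations in exterior Lipschitz domains: $L^p$-theory, J. Differential Equations 269 (2020), 5765--5801.

\end{thebibliography}

\end{document}
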